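\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{remarkN}{Remark}
\def\PG{\mathrm{PG}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\En{\mathcal{E}}
\def\F{\mathbb{F}}
\def\Ex{\mathbb{E}}
\def\eps{\varepsilon}

\title{Characterising minimal blocking sets using field reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We describe minimal $k$-blocking sets of $\PG(n,q)$, $q=p^h$, beyond the range of the linearity conjecture. If $p$ is large in terms of $\eps$, then every minimal $k$-blocking set with at most $(2-\eps)q^k$ points arises by field reduction from a blocking cone, whose base lies in a space of dimension bounded in terms of $q$ and $\eps$ only. In particular, for each such prime $q=p$, all these sets are cones over finitely many bases. The constant $2$ is best possible.

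In every characteristic and for every constant $K$, we show that a minimal $k$-blocking set with at most $Kq^k$ points lies in the span of at most $K$ $\F_p$-linear sets of rank $hk+O_{q,K}(1)$. As an application, we determine asymptotically the size of the smallest minimal $k$-blocking set spanning $\PG(\lfloor\alpha k\rfloor,p)$, for every non-integer $\alpha>1$.
\end{abstract}

\section{Introduction}

Our starting point is \cite{VdV}, in which Van de Voorde obtains minimal blocking sets of $\PG(n,q)$ by applying field reduction to blocking cones in a projective space over a subfield. Linear blocking sets are the simplest instance, and the linearity conjecture predicts that there are no other minimal $k$-blocking sets with fewer than $3(q^k+1)/2$ points. We prove a converse of the cone construction which goes well past this bound: if the characteristic is large in terms of $\eps$, then \emph{every} minimal $k$-blocking set with at most $(2-\eps)q^k$ points comes from a blocking cone with a base of bounded dimension (Theorem \ref{main}). Slightly above $2q^k$ this is no longer true (Remark \ref{sharp}).

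Section \ref{S2} contains the definitions and a discussion of earlier work. In Section \ref{S3} we study the probability that the kernel of a random linear map misses a point set. In Section \ref{S4} we combine this with additive combinatorics to obtain a structure theorem for $k$-blocking sets with at most $Kq^k$ points, where $K$ and $q$ are arbitrary (Theorem \ref{anyK}). It gives the asymptotic size of the smallest minimal blocking sets spanning a given space over a prime field (Corollary \ref{span}). In Section \ref{S5} we show that a minimal $k$-blocking set with at most $(2-\eps)q^k$ points lies in a single linear set of almost the smallest possible rank, again for all $q$ (Theorem \ref{single}), and we then find the cone.

Our constants are independent of $k$ and $n$, but they depend on $q$. The results therefore have content when $k$ is large, and they do not classify planar blocking sets with fewer than $2q$ points.

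\section{Field reduction and blocking sets}\label{S2}
\subsection{Field reduction and linear sets}
Let $q=p^h$, $p$ prime, and let $\PG(n,q)=\PG(V)$, where $V=\F_q^{n+1}$. If $q=s^t$, then $V$ is also a vector space over $\F_s$, with projective space $\PG((n+1)t-1,s)$, and the points of $\PG(n,q)$ become the elements of a Desarguesian spread of that space. For a point set $A$ of $\PG((n+1)t-1,s)$ we put
\[\B(A)=\{\langle w\rangle_{\F_q}:\langle w\rangle_{\F_s}\in A\}.\]
If $W$ is an $\F_s$-subspace of $V$, then $\B(W):=\B(\PG(W))$ is an \emph{$\F_s$-linear set} of \emph{rank} $\dim_{\F_s}W$. We identify points with one-dimensional subspaces. The symbol $\dim$ denotes vector space dimension, whereas a \emph{$j$-space} has projective dimension $j$.

\subsection{Blocking sets and the cone construction}
Let $1\le k\le n$. A \emph{$k$-blocking set} of $\PG(n,q)$, or \emph{blocking set with respect to $(n-k)$-spaces}, is a point set $B$ meeting all subspaces of codimension $k$. A point $x\in B$ is \emph{essential} if $B\setminus\{x\}$ is not $k$-blocking, and $B$ is \emph{minimal} if all its points are essential. These notions do not change when the ambient space is enlarged. By the theorem of Bose and Burton \cite{BB}, $|B|\ge\theta_k:=(q^{k+1}-1)/(q-1)$. We call $B$ \emph{small} if $|B|<3(q^k+1)/2$.

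Beutelspacher \cite{Beu} and Heim \cite{Heim} showed that the smallest non-trivial $k$-blocking sets are cones, and Bokler \cite{Bok} studied the smallest ones spanning a given dimension in square order. Sz\H{o}nyi and Weiner \cite{SW} proved that small minimal $k$-blocking sets over prime fields are subspaces. The \emph{linearity conjecture} \cite{Sz1} asserts that small minimal blocking sets are always linear. A recent preprint of Sziklai \cite{Sz2} proves the planar case for exponent $e$ with $p^e\neq3,4$; for the passage to higher dimension, see \cite{VdV2}. Csajb\'ok and Weiner \cite{CW} classified the minimal planar blocking sets of size exactly $3(q+1)/2$. The closest precedent we know for our main theorem concerns $q=2$ and $k=n-1$: by a theorem of Davydov and Tombak \cite{DT}, the complement of a complete cap of $\PG(n,2)$ with at least $2^{n-1}+2$ points is a cone.

If $W=H\oplus G$, the \emph{cone} with \emph{vertex} $\PG(H)$ and \emph{base} $\bar B\subseteq\PG(G)$ is the union of the spaces $\PG(H+x)$, $x\in\bar B$. The vertex may be empty.

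\begin{lemma}[{\cite[Lemmas 3.1 and 3.2]{VdV}}]\label{cone}\leavevmode
\begin{enumerate}
\item Let $1\le d<\dim G$. If $\bar B$ is a minimal blocking set with respect to $(d-1)$-spaces of $\PG(G)$, then the cone is a minimal blocking set with respect to $(d-1)$-spaces of $\PG(W)$.
\item If $\C$ is a $tk$-blocking set of $\PG((n+1)t-1,s)$, then $\B(\C)$ is a $k$-blocking set of $\PG(n,s^t)$.
\end{enumerate}
\end{lemma}

When $\C$ is a subspace, $\B(\C)$ is a linear blocking set. Construction 1 of \cite{VdV} takes for $\C$ a cone over a planar blocking set.

\section{Blocking sets and random linear maps}\label{S3}
\subsection{The probability of missing a point set}
From now on, $Q=q^k$. Let $\phi:V\to\F_q^k$ be a uniformly random linear map. A \emph{zero} of $\phi$ is a point in its kernel; each point is a zero with probability $1/Q$. For a point set $A$, let $z(A)$ be the probability that $\phi$ has no zero in $A$. Thus $A$ is $k$-blocking exactly when $z(A)=0$.

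Let $\pi(A)$ be the proportion of subspaces of codimension $k$ that miss $A$. The kernel of $\phi$ contains a uniformly distributed subspace of codimension $k$, and $\phi$ is onto with probability at least $1/2$ if $\dim V>k$. In that case
\begin{equation}\label{zpi} z(A)\le\pi(A)\le2z(A).\end{equation}

For a subspace $E$, let $A/E$ be the image in $\PG(V/E)$ of the points of $A$ outside $E$. Then $z(A/E)$ is the probability that $\phi$ has no zero in $A$ outside $E$, given that $\phi(E)=0$. The union bound gives
\begin{equation}\label{lip} z(A'/E)\ge z(A/E)-|A'\setminus A|/Q.\end{equation}
If $B$ is $k$-blocking and $x$ is any point, then $z(B/x)>0$ if and only if $x$ is an essential point of $B$.

We will use Whitney's broken circuit expansion \cite{Wh}, in the setting of Crapo and Rota \cite{CR}. Let $(v_a)_{a\in I}$ be vectors representing the points of $A$, repetitions being allowed, where $I$ is totally ordered. Call $S\subseteq I$ \emph{good} if no $v_a$, $a\in I$, lies in the span of $\{v_b:b\in S,\ b>a\}$. If $w_j$ is the number of good sets of size $j$, then
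\begin{equation}\label{whitney} z(A)=\sum_{j\ge0}(-1)^jw_jQ^{-j},\qquad 0\le w_j\le|I|^j/j!.\end{equation}
Indeed, inclusion--exclusion gives $z(A)=\sum_S(-1)^{|S|}Q^{-\mathrm{rank}(S)}$. Good sets are independent, and the other sets cancel in pairs by adding or removing the largest $a$ that violates the condition.

Our theorems will be proved by considering sequences of counterexamples in which $q$ is fixed, $k\to\infty$ and $n$ is arbitrary. The symbols $O$ and $o$ and the word \emph{bounded} refer to such a sequence, and we pass to subsequences when convenient. If $|I|=O(Q)$, the series (\ref{whitney}) converges uniformly along the sequence. So, to show that two such series differ by $o(1)$, it suffices to show that their coefficients $w_j$ differ by $o(Q^j)$ for each fixed $j$.

\subsection{Three estimates}
\begin{lemma}\label{light}
Given $q$ and $0<\eps<1$, there is a $\rho\in(0,1)$ such that, for large $k$, every set $A$ with $|A|\le(1-\eps)\theta_k$ satisfies $z(A)\ge\rho^{|A|/Q}$.
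\end{lemma}
\begin{proof}
Put $\theta=q/(q-1)$ and fix $j$ with $\theta_j\ge(1-\eps/2)\theta q^j$. Let $A'$ be the set of points of $A$ on which the first $k-j$ coordinates of $\phi$ vanish. Its expected size is at most $(1-\eps)\theta q^j$, so $|A'|<\theta_j$ with probability at least $\eps/2$, by Markov's inequality. In that case the Bose--Burton theorem gives a linear map to $\F_q^j$ without zeros in $A'$. The last $j$ coordinates of $\phi$ agree with this map on the span of $A'$ with probability at least $q^{-j\theta_j}$. Hence $z(A)\ge\rho_0:=\frac{\eps}{2}q^{-j\theta_j}$. If $|A|\le Q/2$, we also have $z(A)\ge1-|A|/Q\ge4^{-|A|/Q}$. So we may take $\rho=\rho_0^2$.
\end{proof}

\begin{lemma}\label{few}
Let $T$ be a point set and let $\phi_0:V\to\F_q^k$ be linear. There is a linear map $\phi:V\to\F_q^k$ whose zeros in $T$ are zeros of $\phi_0$ and span a subspace $E$ with $\dim E\le q|T|/Q$.
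\end{lemma}
\begin{proof}
Among the maps whose zeros in $T$ are zeros of $\phi_0$, choose $\phi$ with the fewest zeros in $T$. The other points of $T$ are mapped to points of $\PG(k-1,q)$, so for some point $\langle u\rangle$ the set $T_u$ of its preimages in $T$ has size at most $q|T|/Q$. Suppose that a zero $x\in T$ lies outside the span of $T_u$. Take a linear form $\ell$ vanishing on $T_u$ but not on $x$. A zero of $v\mapsto\phi(v)+\ell(v)u$ in $T$ which is not a zero of $\phi$ would lie in $T_u$, where the two maps agree. So the new map has no new zeros in $T$, and it has lost the zero $x$, a contradiction.
\end{proof}

The next lemma is the bound of Blokhuis and Brouwer \cite{BlBr} on the number of tangents, transferred to $k$-blocking sets by passing to $\F_Q$ as in \cite[Theorem 3]{LSV}.

\begin{lemma}\label{tangent}
If $x$ is an essential point of a $k$-blocking set $B$, then $z(B/x)\ge2-|B|/Q$.
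\end{lemma}
\begin{proof}
Identify $\F_q^k$ with $\F_Q$. Describe $\phi$ by its values $X_0,\ldots,X_n\in\F_Q$ on a basis whose first vector spans $x$. Choosing a vector $b$ in each point of $B\setminus\{x\}$, the product of the $\phi(b)$ is a polynomial of degree $|B|-1$. As a function it is non-zero, and it vanishes whenever $X_0\ne0$. Its reduction modulo the $X_i^Q-X_i$ is therefore $(1-X_0^{Q-1})g(X_1,\ldots,X_n)$, where $g\ne0$ and $\deg g\le|B|-Q$. Now $z(B/x)$ is the proportion of points of $\F_Q^n$ where $g$ is non-zero, which is at least $1-(\deg g)/Q$.
\end{proof}

\section{Blocking sets with at most $Kq^k$ points}\label{S4}
\subsection{A decomposition into unlinked parts}
For a point set $A$, let $\tilde A$ be the set of non-zero vectors in its points. The \emph{additive energy} of two point sets is
\[\En(A,A')=|\{(x_1,x_2,y_1,y_2)\in\tilde A^2\times\tilde A'^2:x_1+y_1=x_2+y_2\}|.\]
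It equals $\sum_v\nu(v)^2$, where $\nu(v)$ counts the pairs in $\tilde A\times\tilde A'$ with sum $v$. We call two sets of size $O(Q)$ \emph{unlinked} if $\En(A,A')=o(Q^3)$. This property passes to subsets. By the Cauchy--Schwarz inequality,
\[\En(A,A')^2\le\En(A,A)\En(A',A'),\qquad \En(A/E,A'/E)\le|E|\,\En(A,A').\]
So unlinked sets remain unlinked after projection from a subspace of bounded dimension.

\begin{lemma}\label{product}
Let $m$ be fixed and let $A_1,\ldots,A_m$ be pairwise unlinked sets of size $O(Q)$, with union $A$. Then $z(A)\ge z(A_1)\cdots z(A_m)-o(1)$.
\end{lemma}
\begin{proof}
Passing to subsets, we may assume that the $A_i$ are disjoint. A \emph{circuit} is a minimal dependent subset of $A$; call it \emph{mixed} if it meets two different parts $A_i$ and $A_{i'}$. A mixed circuit has size $l\ge3$ and gives a relation $x_1+\cdots+x_l=0$ with $x_1\in\tilde A_i$, $x_2\in\tilde A_{i'}$ and $x_3,\ldots,x_l\in\tilde A$. For fixed $x_4,\ldots,x_l$, the number of such relations is
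\[\sum_{x_3\in\tilde A}\nu(-x_3-\cdots-x_l)\le\big(|\tilde A|\,\En(A_i,A_{i'})\big)^{1/2}=o(Q^2).\]
Hence there are $o(Q^{l-1})$ mixed circuits of size $l$.

Order $A$ and fix $j$. It follows that only $o(Q^j)$ subsets $S$ of size $j$ contain all but at most one point of a mixed circuit. A set fails to be good exactly when it contains a circuit with its least element removed. So any other $S$ is good in $A$ if and only if every $S\cap A_i$ is good in $A_i$. Thus
\[w_j(A)=\sum_{j_1+\cdots+j_m=j}w_{j_1}(A_1)\cdots w_{j_m}(A_m)+o(Q^j),\]
and (\ref{whitney}) gives $z(A)=z(A_1)\cdots z(A_m)+o(1)$.
\end{proof}

The following statement combines the Balog--Szemer\'edi--Gowers theorem \cite{BS,Go} with Ruzsa's analogue of Freiman's theorem \cite{Ru}.

\begin{theorem}\label{bsg}
For every prime $p$ and $\gamma>0$ there is a $\gamma'>0$ with the following property. If a non-empty set $X\subseteq\F_p^N$ contains at least $\gamma|X|^3$ solutions of $x_1+y_1=x_2+y_2$, then there is a subspace $W$ with $|W|\le|X|/\gamma'$ and $|X\cap W|\ge\gamma'|X|$.
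\end{theorem}

\begin{lemma}\label{decomp}
Let $|B|=O(Q)$ and let $\eta>0$ be fixed. Along a subsequence, there is a partition $B=R\cup A_1\cup\cdots\cup A_r$, with $r$ fixed and $|R|\le\eta Q$, such that the $A_i$ are pairwise unlinked and each $A_i$ has at most $Q$ points or lies in $\B(W_i)$ for an $\F_p$-subspace $W_i$ with $|W_i|=O(Q)$.
\end{lemma}
\begin{proof}
Choose $\F_p$-subspaces $W_1,W_2,\ldots$ of size at most $Q$ one after another, each time maximising the size of
\[D_i=(B\cap\B(W_i))\setminus(D_1\cup\cdots\cup D_{i-1}).\]
The sizes $|D_i|$ do not increase, so $|D_i|\le|B|/i$. By a diagonal argument we may assume that $|D_i|/Q$ tends to a limit $d_i$ for every $i$. As $\sum d_i<\infty$, we can fix $m$ with $\sum_{i>m}d_i<\eta$. If $M$ tends to infinity slowly enough, then $R=D_{m+1}\cup\cdots\cup D_M$ has at most $\eta Q$ points. Put $U=B\setminus(D_1\cup\cdots\cup D_M)$.

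Every $\F_p$-subspace of size at most $Q$ contains at most $q|B|/M=o(Q)$ vectors of $\tilde U$. A subspace of size $O(Q)$ is a union of boundedly many of these, so it also contains $o(Q)$ vectors of $\tilde U$. Theorem \ref{bsg} now shows that $\En(U,U)=o(Q^3)$. Split $U$ into boundedly many parts of size at most $Q$. Each of them is unlinked with every subset of $B$.

It remains to deal with $D_1,\ldots,D_m$. Suppose that, for some $i\ne j$ and $\lambda\in\F_q^*$, the ratio $|W_i\cap\lambda W_j|/Q$ is bounded away from zero along a subsequence. We pass to that subsequence, merge $D_i$ with $D_j$, and replace $W_i$ and $W_j$ by $W_i+\lambda W_j$, which has size $O(Q)$. After fewer than $m$ steps, all intersections $W_i\cap\lambda W_j$ with $i\neq j$ have size $o(Q)$. Since $\tilde D_i\subseteq\bigcup_\lambda\lambda W_i$, every vector is then the sum of $o(Q)$ pairs in $\tilde D_i\times\tilde D_j$, so $D_i$ and $D_j$ are unlinked.
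\end{proof}

\subsection{The structure theorem}
\begin{theorem}\label{anyK}
For every $q=p^h$, $K\ge1$ and $\eps>0$ there is a constant $C$ such that the following holds for all $k$ and $n$. Every $k$-blocking set $B$ of $\PG(n,q)$ with $|B|\le Kq^k$ has disjoint subsets $A_1,\ldots,A_m$, $1\le m\le K$, contained in $\F_p$-linear sets $L_1,\ldots,L_m$ of rank at most $hk+C$, such that
\begin{enumerate}
\item $|A_i|\ge(1-\eps)\theta_k$ for all $i$;
\item $A_1$ meets all but a proportion at most $\eps$ of the $(n-k)$-spaces;
\item $B\cap\langle L_1,\ldots,L_m\rangle$ is a $k$-blocking set.
\end{enumerate}
In particular, if $B$ is minimal, then $B\subseteq\langle L_1,\ldots,L_m\rangle$.
\end{theorem}
\begin{proof}
We may assume that $\eps\le1/(q+1)$, so that $(1-\eps)\theta_k\ge Q$. If $h|B|\le C$, we can take $m=1$, $A_1=B$ and $L_1=\langle B\rangle$. Hence, if the theorem fails, there is a sequence of counterexamples with $C\to\infty$, and then $k\to\infty$.

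Take $\rho$ from Lemma \ref{light} and apply Lemma \ref{decomp} with $\eta=\frac12(\rho\eps/2)^K$. We may assume that the parts with more than $(1-\eps)\theta_k$ points are $A_1,\ldots,A_m$, with $m$ fixed. Then $m\le K$, and these parts lie in linear sets $L_i=\B(W_i)$ of rank at most $hk+O(1)$. By (\ref{lip}) and Lemmas \ref{product} and \ref{light},
\[0=z(B)\ge\rho^Kz(A_1)\cdots z(A_m)-\eta-o(1).\]
So $z(A_1)\cdots z(A_m)<(\eps/2)^K$ for large $k$. It follows that $m\ge1$ and that one factor, say $z(A_1)$, is at most $\eps/2$. By (\ref{zpi}), both (1) and (2) hold.

Therefore (3) fails for large $k$. Let $V_0$ be the $\F_q$-span of $W_1,\ldots,W_m$ and put $B_0=B\cap\PG(V_0)$. Some linear map $V\to\F_q^k$ has no zero in $B_0$. Applying Lemma \ref{few} to $T=B_0\cup L_1\cup\cdots\cup L_m$, we find such a map $\phi$ whose zeros in $T$ span a subspace $E$ of bounded dimension. As $E\subseteq V_0\cap\ker\phi$, no point of $B$ lies in $E$.

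For $i\le m$ we have $W_i\cap\ker\phi\subseteq E$. So the map induced by $\phi$ is injective on the image of $W_i$ in $V/E$, and $|A_i/E|<Q$. Consequently Lemma \ref{light} applies to \emph{all} the sets $A_1/E,\ldots,A_r/E$. These sets are pairwise unlinked, so
\[z(B/E)\ge\rho^K-\eta-o(1)>0.\]
Since $E$ contains no point of $B$, some linear map $V\to\F_q^k$ has no zero in $B$, a contradiction.
\end{proof}

\subsection{The smallest minimal blocking sets spanning a given space}
\begin{construction}\label{con}
Let $m\ge2$, $0\le u\le k-1$ and $n+1=m(k+1)-u$. Write $V=(W_1+W_2)\oplus W_3\oplus\cdots\oplus W_m$, where the $W_i$ are $\F_q$-subspaces of dimension $k+1$ and $Z=W_1\cap W_2$ has dimension $u$. Choose $e_i\in W_i\setminus Z$ and put
\[B=\{\langle e_1+\cdots+e_m\rangle\}\cup\bigcup_{i=1}^m\big(\PG(W_i)\setminus\{\langle e_i\rangle\}\big).\]
\end{construction}

\begin{lemma}\label{conlem}
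The set $B$ of Construction \ref{con} contains a minimal $k$-blocking set which spans $\PG(n,q)$ and has at most $m\theta_k$ points.
\end{lemma}
\begin{proof}
A subspace of codimension $k$ meets every $\PG(W_i)$. If it meets each of them only in $\langle e_i\rangle$, it contains $e_1+\cdots+e_m$. So $B$ is $k$-blocking.

Let $x\ne\langle e_i\rangle$ be a point of $\PG(W_i)\setminus\PG(Z)$. Choose linear maps to $\F_q^k$ with kernel $x$ on $W_i$, and with kernel $\langle e_j\rangle$ on $W_j$ for $j\ne i$. Those on $W_1$ and $W_2$ are injective on $Z$, so they can be chosen to agree there. Together they define a map on $V$ whose only zero in $B$ is $x$. Hence all these points $x$ are essential. They span $\PG(n,q)$, because fewer than $q^k$ points of each $\PG(W_i)$ were excluded.
\end{proof}

\begin{corollary}\label{span}
Fix a prime $p$ and a real number $\alpha>1$ which is not an integer. As $k\to\infty$, the smallest minimal $k$-blocking set spanning $\PG(\lfloor\alpha k\rfloor,p)$ has $(\lceil\alpha\rceil+o(1))\theta_k$ points.
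\end{corollary}
\begin{proof}
Lemma \ref{conlem} with $m=\lceil\alpha\rceil$ gives the upper bound. For the lower bound, apply Theorem \ref{anyK} to a smallest example $B$, with $K=2\lceil\alpha\rceil$ and any $\eps>0$. We find $\alpha k<m(k+C)$, so $m\ge\lceil\alpha\rceil$ for large $k$, and $|B|\ge(1-\eps)\lceil\alpha\rceil\theta_k$.
\end{proof}

\section{Minimal blocking sets with at most $(2-\eps)q^k$ points}\label{S5}
In this section $q$ and $0<\eps\le1$ are fixed, and $B$ runs through a sequence of minimal $k$-blocking sets with $|B|\le(2-\eps)Q$ and $k\to\infty$.

\subsection{Reduction to a single linear set}
By Theorem \ref{anyK} and (\ref{zpi}), there is an $\F_p$-subspace $W$ with $|W|=O(Q)$ and
\begin{equation}\label{half} z(B\cap\B(W))\le\eps/2.\end{equation}
We may assume that, for each $\beta\in\F_q$, the index $[W+\beta W:W]$ is either bounded or tends to infinity. The elements of the first kind include $1$ and are closed under addition and multiplication, so they form a subfield $\F_s$, say with $q=s^t$. We replace $W$ by its $\F_s$-span, in which it has bounded index. Then (\ref{half}) still holds, $|W|=O(Q)$, and
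\begin{equation}\label{scat}|W\cap\beta W|=o(Q)\quad\mbox{for all }\beta\in\F_q\setminus\F_s.\end{equation}
From now on $\PG(W)$ is a projective space over $\F_s$. For its subsets and their projections, $z$ and $\pi$ refer to $\F_s$-linear maps to $\F_s^{tk}$ and to $\F_s$-subspaces of codimension $tk$. Note that $|\F_s^{tk}|=Q$.

\begin{lemma}\label{transfer}
Uniformly over all $A\subseteq\PG(W)$ and all $\F_q$-subspaces $P$ of $V$ of dimension at most one,
\[z(\B(A)/P)=z(A/(W\cap P))+o(1).\]
\end{lemma}
\begin{proof}
Let $P=\langle v\rangle_{\F_q}$ and fix $j$. Call $(x_1,\ldots,x_j)\in W^j$ \emph{generic} if $\lambda v+\sum\alpha_ix_i\in W$, with $\lambda,\alpha_i\in\F_q$, implies that all $\alpha_i$ lie in $\F_s$. Fix coefficients with some $\alpha_i\notin\F_s$, and fix all vectors except $x_i$. The relation then confines $x_i$ to one coset of $W\cap\alpha_i^{-1}W$. So by (\ref{scat}), all but $o(Q^j)$ tuples are generic.

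Represent the points of $A$ outside $P$ by vectors $x_a\in W$, $a\in I$. If the vectors indexed by a $j$-subset $S\subseteq I$ form a generic tuple, then for all $a\in I$ and $S'\subseteq S$,
\[x_a\in P+\langle x_b:b\in S'\rangle_{\F_q}\iff x_a\in(W\cap P)+\langle x_b:b\in S'\rangle_{\F_s}.\]
Hence $S$ is good for the family $(x_a)$ in the $\F_q$-space $V/P$ if and only if it is good for this family in the $\F_s$-space $W/(W\cap P)$. The statement follows from (\ref{whitney}).
\end{proof}

Let $A$ be the set of all points $x\in\PG(W)$ with $\B(x)\in B$.

\begin{lemma}\label{lift}
For large $k$ we have $B=\B(A)$. Moreover, $|A|\le(2-\eps+o(1))Q$ and $z(A)=o(1)$, and uniformly for all $x\in\PG(W)$ outside a set of $o(Q)$ points,
\[z(A/x)\ge\eps-o(1)\ \mbox{ if }x\in A,\qquad z(A/x)=o(1)\ \mbox{ if }x\notin A.\]
\end{lemma}
\begin{proof}
We have $\B(A)=B\cap\B(W)$. If a point $P\in B$ satisfied $W\cap P=0$, then Lemma \ref{tangent}, two applications of Lemma \ref{transfer}, and (\ref{half}) would give
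\[\eps\le z(B/P)\le z(\B(A)/P)=z(A)+o(1)=z(\B(A))+o(1)\le\eps/2+o(1).\]
So $B=\B(A)$ for large $k$, and $z(A)=z(B)+o(1)=o(1)$. By (\ref{scat}), all but $o(Q)$ points $x$ of $\PG(W)$ satisfy $W\cap\B(x)=x$. This gives $|A|\le|B|+o(Q)$. For these points, $z(A/x)=z(B/\B(x))+o(1)$, and $z(B/\B(x))$ is at least $\eps$ if $x\in A$ and zero otherwise.
\end{proof}

\begin{theorem}\label{single}
For every $q=p^h$ and $\eps>0$ there is a constant $C$ such that, for all $k$ and $n$, every minimal $k$-blocking set of $\PG(n,q)$ with at most $(2-\eps)q^k$ points lies in an $\F_p$-linear set of rank at most $hk+C$.
\end{theorem}
\begin{proof}
As before, a sequence of counterexamples with $C\to\infty$ has $k\to\infty$. Along a subsequence, Lemma \ref{lift} gives $B\subseteq\B(W)$ with $|W|=O(Q)$, a contradiction.
\end{proof}

\subsection{Weighted blocking sets}
To find the cone, we will replace $A$ by its densities on the cosets of a large subspace. The next lemma will show that almost every subspace of codimension $tk$ contains a point of density close to $1$, or else has total density at least about $2$. The two lemmas after it show that the second alternative is rarely needed. We put $\eta=\eps/40$.

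\begin{lemma}\label{three}
For every $r$ there is a $\gamma>0$ with the following property. Let $E_1,\ldots,E_r$ be events of probabilities $p_1,\ldots,p_r$. Suppose that with probability at least $1-\gamma$ some $E_i$ occurs, and that $|\Pr(\bigcap_{i\in I}E_i)-\prod_{i\in I}p_i|\le\gamma$ whenever $|I|\le3$. Then $p_i\ge1-3\eta$ for some $i$, or $\sum p_i\ge2-\eta/2$.
\end{lemma}
\begin{proof}
Suppose not. By compactness of the set of distributions on $\{0,1\}^r$, there are events, any three of which are independent, such that almost surely one of them occurs, all $p_i<1$, and $\lambda=\sum p_i<2$. Let $N$ be the number of events that occur, and put
\[X_i=1_{E_i}-p_i,\qquad Y=\sum_i\frac{X_i}{1-p_i}.\]
We have $\Ex X_i=0$, $\Ex X_i^2=p_i(1-p_i)$ and $\Ex X_i^3=p_i(1-p_i)(1-2p_i)$, and all mixed moments of order at most three vanish. Since $N-1=\lambda-1+\sum X_i$ is almost surely non-negative,
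\[0\le\Ex\big[(N-1)(Y-2)^2\big]=\sum_i\frac{p_i(\lambda-2p_i)}{1-p_i}-4\lambda+4(\lambda-1)\le\lambda^2-4<0,\]
a contradiction.
\end{proof}

The next lemma adapts the argument of R\'edei \cite{Re} and Blokhuis \cite{Bl} for lacunary polynomials to two variables, with $X^Q-X$ replaced by its $p$-th power.

\begin{lemma}\label{redei}
Let $\ell_1,\ldots,\ell_r\in\F_Q[X,Y]$ be pairwise non-proportional polynomials of degree one, let $1\le m_i<p$ be integers, and let $0\ne g\in\F_Q[X,Y]$, where
\[p\deg g+\sum_i(m_i+1)\le2pQ.\]
Suppose that at every point of $\F_Q^2$ where $g\ne0$, the sum of the $m_i$ with $\ell_i=0$ is at least $2p$. Then $g$ vanishes on all of $\F_Q^2$.
\end{lemma}
\begin{proof}
Put $R=g^p\prod\ell_i^{m_i}$, $D=\deg R$, $\Phi=X^Q-X$ and $\Psi=Y^Q-Y$. For every $(a,b)\in\F_Q^2$, the ideal $((X-a)^p,(Y-b)^p)$ contains $R$: either it contains $g^p$, or $\prod\ell_i^{m_i}$ vanishes to order at least $2p$ at $(a,b)$. By the Chinese remainder theorem and division with remainder,
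\[R=\Phi^pu+\Psi^pv,\qquad\deg u,\ \deg v\le D-pQ.\]
Let $\partial$ be either partial derivative and put $\omega=v\,\partial u-u\,\partial v$. The polynomial $R/\prod\ell_i$ divides $R$ and $\partial R$, so it divides
\[v\,\partial R-R\,\partial v=\Phi^p\omega\quad\mbox{and}\quad R\,\partial u-u\,\partial R=\Psi^p\omega.\]
Hence it divides $\omega$. Its degree is $D-r$, whereas $\deg\omega<2(D-pQ)\le D-r$. So $\omega=0$.

Write $u=fu_1$ and $v=fv_1$ with $u_1,v_1$ coprime. From $v_1\partial u_1=u_1\partial v_1$ we see that both partial derivatives of $u_1$ and $v_1$ vanish, so $u_1=u_0^p$ and $v_1=v_0^p$. Thus $(\Phi u_0+\Psi v_0)^p$ divides $R$. As all $m_i<p$, it follows that $\Phi u_0+\Psi v_0$ divides $g$.
\end{proof}

\begin{lemma}\label{weighted}
Suppose that $p\ge2\eta^{-9}$. Let $f:\PG(W)\to[0,1]$ satisfy $\sum f(x)\le(2-\eps+o(1))Q$, and put $S=\{x:f(x)\ge1-3\eta\}$. Suppose that, with probability at least $1-\eta^6$, a random linear map $W\to\F_s^{tk}$ has a zero in $S$ or the sum of $f$ over its zeros is at least $2-\eta/2$. Then $z(S)\le\eta^2$ for large $k$.
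\end{lemma}
\begin{proof}
We first round $f$. Put $N=\lceil\eta^{-8}\rceil\le\eta p$ and $\mu=\lceil(1+\eta)p/N\rceil\le(1+2\eta)p/N$. For $x\notin S$, choose independent random integers $n_x\in\{\lfloor Nf(x)\rfloor,\lceil Nf(x)\rceil\}$ with mean $Nf(x)$, and put $m_x=\mu n_x$. Then $m_x\le(1+2\eta)(1-2\eta)p<p$, and the variance of $n_x$ is at most $Nf(x)$. By Chebyshev's inequality, with probability $1-o(1)$,
\begin{equation}\label{budget}
p|S|+\sum_{n_x>0}(m_x+1)\le(1+4\eta)p\sum_xf(x)+o(Q)\le(2-20\eta)pQ.
\end{equation}

Call a linear map \emph{bad} if it has no zero in $S$ and the sum of $m_x$ over its zeros is less than $2p$. Consider a map without zeros in $S$ for which the sum of $f$ over the zeros is $\lambda\ge2-\eta/2$. If it is bad, the sum of $n_x$ over its zeros is less than $(2-\eta)N\le(1-\eta/4)\lambda N$. By Chebyshev's inequality this has probability at most $16/(\eta^2N)\le16\eta^6$. So a random map is bad with probability at most $17\eta^6$.

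Next we restrict to a random plane. Identify $\F_s^{tk}$ with $\F_Q$ and take independent random $\F_s$-linear maps $\phi_0,\phi_1,\phi_2:W\to\F_Q$. For each $(a,b)\in\F_Q^2$, the map $\phi_{a,b}=\phi_0+a\phi_1+b\phi_2$ is uniformly distributed. A point $x=\langle w\rangle$ is a zero of $\phi_{a,b}$ exactly when
\[\ell_x=\phi_0(w)+\phi_1(w)X+\phi_2(w)Y\]
vanishes at $(a,b)$. There are $O(Q)$ polynomials $\ell_x$, and their coefficient vectors are uniform and pairwise independent. Hence, with probability $1-o(1)$, none of them is constant and only $o(Q)$ of them are \emph{repeated}, that is, proportional to another one.

Assume that this holds, together with (\ref{budget}). Let $\beta Q^2$ be the number of pairs $(a,b)$ for which $\phi_{a,b}$ is bad or a repeated $\ell_x$ vanishes. By counting monomials, there is a polynomial $g_0\ne0$ of degree at most $\sqrt{2\beta}\,Q$ vanishing at all these pairs. Let $\zeta$ be the proportion of pairs for which $\phi_{a,b}$ has no zero in $S$.

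If $\sqrt{2\beta}\le20\eta$, then by (\ref{budget}) we can apply Lemma \ref{redei} to $g=g_0\prod_{x\in S}\ell_x$ and the non-repeated $\ell_x$ with $x\notin S$ and $n_x>0$. It shows that $g_0$ vanishes at every pair counted by $\zeta$, so $\zeta\le\sqrt{2\beta}$. Whatever the value of $\beta$, we thus have $\zeta\le\sqrt{2\beta}/(20\eta)$. Finally $\Ex\beta\le17\eta^6+o(1)$, and by concavity of the square root,
\[z(S)=\Ex\zeta\le\frac{6\eta^3}{20\eta}+o(1)\le\eta^2.\qedhere\]
\end{proof}

\subsection{A converse of the cone construction}
\begin{theorem}\label{main}
Let $0<\eps\le1$ and let $q=p^h$ with $p\ge(50/\eps)^9$. There is a constant $C=C(q,\eps)$ such that the following holds for all $k$ and $n$. For every minimal $k$-blocking set $B$ of $\PG(n,q)$ with $|B|\le(2-\eps)q^k$, there are a subfield $\F_s$, $q=s^t$, and a minimal $tk$-blocking set $\C$ of $\PG((n+1)t-1,s)$ such that
\begin{enumerate}
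\item $\C$ is a cone whose base is a minimal blocking set in a space of dimension at most $C$;
\item $B$ is the set of essential points of $\B(\C)$, and $|\B(\C)\setminus B|<\eps q^k$.
\end{enumerate}
If $s=q$, and in particular if $q$ is prime, then $B=\C$.
\end{theorem}
\begin{proof}
If $|B|\le C$, we can take $s=q$ and $\C=B$, with empty vertex. So a sequence of counterexamples with $C\to\infty$ has $k\to\infty$. Let $s$, $W$ and $A$ be as in Lemma \ref{lift}. As $|W|>|B|>Q$, we may assume that $\dim_{\F_s}W=tk+d$ with $d\ge1$ fixed. Take $\gamma$ from Lemma \ref{three} for $r=(s^d-1)/(s-1)$, and decrease it so that $r\gamma\le\eta^6/2$.

\medskip\noindent\emph{Step 1: choice of the vertex.}
We use Green's regularity lemma \cite{Gr}, and recall its proof. For an $\F_s$-subspace $H$ of $W$, let $f(w)$ be the density of $\tilde A$ in $w+H$. Call this coset \emph{uniform} if
\[\big|\Ex_{y\in H}1_{\tilde A}(w+y)\chi(y)\big|\le\gamma\]
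for all non-trivial additive characters $\chi$ of $H$. Start with a subspace $H$ of bounded index with $|H|\le\eta Q$. If more than a proportion $\gamma$ of the cosets are not uniform, choose a violating character for each of them. The kernel of each character contains an $\F_s$-hyperplane of $H$, and we replace $H$ by the intersection of these hyperplanes. This raises the mean of $f^2$ by at least $\gamma^3$. After at most $\gamma^{-3}$ steps we obtain $H$ of bounded index such that all but a proportion at most $\gamma$ of its cosets are uniform.

The function $f$ is invariant under $\F_s^*$, so it is defined on $\PG(W)$, where $\sum f(x)\le|A|$. Put $S=\{x:f(x)\ge1-3\eta\}$.

\medskip\noindent\emph{Step 2: $z(S)\le\eta^2$.}
Let $a_1,\ldots,a_r\in\F_s^d$ represent the points of $\PG(d-1,s)$. Fix a linear map $\iota:\F_s^d\to W$, let $\tau:\F_s^d\to H$ be a random linear map, and let $E_i$ be the event $(\iota+\tau)(a_i)\in\tilde A$. It has probability $f(\iota(a_i))$. Events belonging to linearly independent vectors $a_i$ are independent.

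Consider three collinear points, say $a_3=\alpha a_1+\beta a_2$ with $\alpha\beta\ne0$, and put $F_i(y)=1_{\tilde A}(\iota(a_i)+y)$. Then
\[\Pr(E_1\cap E_2\cap E_3)=\Ex_{y_1,y_2\in H}F_1(y_1)F_2(y_2)F_3(\alpha y_1+\beta y_2).\]
Expand $F_3$ in characters. The trivial character contributes the product of the three probabilities. If $\iota(a_3)+H$ is uniform, the other characters together contribute at most $\gamma$ in absolute value, by the Cauchy--Schwarz inequality and Parseval's identity.

Now let $\iota$ be random as well. Then $\iota+\tau$ is uniformly distributed, so the probability that no $E_i$ occurs is at most $\pi(A)+o(1)=o(1)$. Hence, for all but a proportion $r\gamma+o(1)$ of the maps $\iota$, the following hold: $\iota$ is injective, all cosets $\iota(a_i)+H$ are uniform, and some $E_i$ occurs with probability at least $1-\gamma$. For such $\iota$, Lemma \ref{three} shows that the image of $\iota$ contains a point of $S$, or that the sum of $f$ over its points is at least $2-\eta/2$. The kernel of a random linear map $W\to\F_s^{tk}$ contains a uniformly distributed subspace of dimension $d$, and $p\ge2\eta^{-9}$. So Lemma \ref{weighted} gives $z(S)\le\eta^2$.

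\medskip\noindent\emph{Step 3: $A$ is close to $S$.}
Counting coset by coset, $|S\setminus A|\le3\eta|S|\le7\eta Q$. By Lemma \ref{lift} and (\ref{lip}), all but $o(Q)$ points $x\in A\setminus S$ satisfy $z((A\cup S)/x)\ge\eps/2$. For such $x$, the event that $x$ is the only zero of a random map in $A\cup S$ has probability at least $\eps/(2Q)$. These events are disjoint, and each implies that there is no zero in $S$. So $|A\setminus S|\le2\eta^2Q/\eps+o(Q)$, and for large $k$ the sets $A$ and $S$ differ in at most $8\eta Q=\eps Q/5$ points.

\medskip\noindent\emph{Step 4: the cone.}
Put
\[\C_0=\{x\in\PG(W):z(S/x)>\eps/2\},\qquad \C_1=\C_0\cup\PG(H).\]
By Step 3, Lemma \ref{lift} and (\ref{lip}), the sets $\C_0$ and $A$ differ in only $o(Q)$ points. So $z(\C_1)=o(1)$ and $|\C_1\setminus A|\le\eta Q+o(Q)<\eps Q$.

Consider the maps $w\mapsto w+\ell(w)y$, where $y\in H$ and $\ell$ is a linear form on $W$ vanishing on $H$. They are automorphisms of $W$ which preserve $S$, and therefore $\C_0$. They act transitively on every coset of $H$ other than $H$. Hence $\C_1$ is a cone with vertex $\PG(H)$.

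Suppose that the image of an injective linear map $\iota:\F_s^d\to W$ misses $\C_1$. Then, for every $\tau:\F_s^d\to H$, the map $\iota+\tau$ is injective and its image misses $\C_1$ too. This gives $\pi(\C_1)\ge[W:H]^{-d}$, which contradicts (\ref{zpi}) for large $k$. So $\C_1$ blocks all $(d-1)$-spaces of $\PG(W)$.

Write $W=H\oplus G$. Then $\dim G$ is bounded, and it exceeds $d$ because $|H|<Q$. Choose a minimal blocking set $\bar B\subseteq\C_1\cap\PG(G)$ with respect to $(d-1)$-spaces of $\PG(G)$, and let $\C\subseteq\C_1$ be the cone with vertex $\PG(H)$ and base $\bar B$. By Lemma \ref{cone}, $\C$ is a minimal $tk$-blocking set and $\B(\C)$ is a $k$-blocking set.

We have $|\B(\C)\setminus B|\le|\C\setminus A|<\eps Q$. So for every $P\in B$, Lemma \ref{tangent} and (\ref{lip}) give $z(\B(\C)/P)>0$, which means that $P$ is an essential point of $\B(\C)$. No other point is essential, since $B$ itself is $k$-blocking. If $s=q$, the minimality of $\C$ gives $B=\C$. Thus, for large $k$, $B$ is not a counterexample.
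\end{proof}

\begin{corollary}\label{finite}
Let $p\ge(50/\eps)^9$ be prime. There is a finite list of minimal blocking sets over $\F_p$ such that, for all $k$ and $n$, every minimal $k$-blocking set of $\PG(n,p)$ with at most $(2-\eps)p^k$ points is projectively equivalent to a cone over a member of the list.
\end{corollary}

Corollary \ref{finite}, and the use of regularity to reach an exact description, are analogous to {\L}uczak's theorem \cite{Lu} on triangle-free graphs of large minimum degree.

\begin{remarkN}\label{sharp}
The constant $2$ in Theorem \ref{main} cannot be increased. Let $g:\F_q^k\to\F_q$ be any function. Its graph, together with the directions it determines, is a minimal $k$-blocking set of R\'edei-type in $\PG(k+1,q)$, with at most $q^k+\theta_k<(2+\frac1{q-1})q^k$ points. This gives $q^{q^k}$ different sets, while there are only $q^{O(k^2)}$ cones with a base of bounded dimension. So for large $k$, most of these sets do not arise from such a cone.
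\end{remarkN}

\begin{remarkN}
In the language of Theorem \ref{main}, the linearity conjecture states that $\C$ can be taken to be a subspace when $B$ is small. The assumption on $p$, which we have not optimised, is used only in Lemma \ref{weighted}. Theorems \ref{anyK} and \ref{single} hold without it; we do not know whether Theorem \ref{main} does.
\end{remarkN}

\end{document}
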